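\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[a4paper,left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\Dperf}{\mathbf D^{\mathrm{perf}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

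\title{Normality and reducedness are not derived invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a normal projective variety can be derived equivalent to a non-normal one, and that a reduced projective curve can be derived equivalent to a non-reduced one. More precisely, Serre's condition $R_j$ is a derived invariant of $n$-dimensional projective schemes only for $j\ge n$, when it amounts to smoothness. Furthermore, a variety with a single singular point can have a Fourier--Mukai partner whose singular locus has any prescribed dimension. All our examples are local complete intersections, and they can be chosen to have trivial dualizing sheaf. They parametrize the kernels and the cokernels of a square matrix whose rows vanish to different orders at a point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

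A basic problem about derived categories of coherent sheaves is to decide which properties of a projective scheme $X$ are determined by $\Db(X)$. For smooth varieties this is a problem about global invariants. Once singularities are allowed, one first has to ask which local properties pass from $X$ to a derived equivalent scheme.

Several of the standard ones do. Smoothness is a derived invariant, since perfect complexes can be characterized inside $\Db(X)$ \cite{Orlov-LG}. The Cohen--Macaulay and Gorenstein conditions are invariant under Fourier--Mukai equivalences by work of Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas \cite{HLS}. There are also reconstruction theorems, which recover the singularities together with everything else. These cover Gorenstein varieties with ample or antiample canonical class \cite{BO-reconstruction, Ballard} and integral curves \cite{Spence}. What remains of the standard list are reducedness and normality, and more generally Serre's conditions $R_j$ of regularity in codimension $j$.

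In this paper we show that none of these is a derived invariant, except in the dimensions where it is the same thing as smoothness. This follows from our main theorem.

\begin{theorem}[see Corollary \ref{cor:main} for the conditions $R_j$]\label{thm:intro}
Let $m\ge 1$ and $n\ge 2m-1$. There exist connected projective schemes $X$ and $Y$ of pure dimension $n$ such that
\begin{enumerate}
\item $\Db(X)\simeq\Db(Y)$;
\item $Y$ has exactly one singular point, while $\Sing(X)\simeq\PP^m$;
\item $X$ and $Y$ are local complete intersections with trivial dualizing sheaves, and they are integral if $n\ge2$.
\end{enumerate}
In particular, for $(n,m)=(1,1)$ the curve $Y$ is reduced and $X$ is not. For $(n,m)=(2,1)$ and $(3,2)$ the variety $Y$ is normal and $X$ is not.
\end{theorem}

In low dimension the phenomenon occurs among familiar schemes. Four general lines through a point of $\PP^3$ are derived equivalent to a double line with three reduced tails (Example \ref{ex:curve}). The cone over an elliptic quartic curve, blown up at a smooth point, is a normal surface. It is derived equivalent to the cone over a plane cubic blown up along a ruling, which is not normal (Example \ref{ex:surface}).

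Let us describe the construction. A morphism $\phi\colon E\to F$ between vector bundles of the same rank on a smooth variety $B$ defines two schemes. The first, $X$, parametrizes lines in the kernels of $\phi$, and the second, $Y$, parametrizes lines in the kernels of the transpose. They are related through the hypersurface $H\subset\PP(E)\times_B\PP(F^\vee)$ cut out by $\phi$. In rank two, $H$ is at the same time the blow up of $\PP(E)$ along $X$ and the blow up of $\PP(F^\vee)$ along $Y$. In any rank $\Db(H)$ has two semiorthogonal decompositions, and comparing them gives $\Db(X)\simeq\Db(Y)$ as soon as both schemes have the expected dimension (Theorem \ref{thm:equivalence}).

The singular loci of $X$ and $Y$ are the two projections of the singular locus of $H$, and nothing forces these projections to have the same dimension. We take for $\phi$ a matrix which vanishes at a point, with one row vanishing there to second order. The singular locus of $H$ is then a projective space, which is embedded by one projection and contracted by the other (Proposition \ref{prop:sigma}).

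\subsection*{Relation to other work.}
The equivalence in Theorem \ref{thm:equivalence} is not new. For generic matrices it is the equivalence for the Atiyah flop \cite{BO-sod} and for determinantal flops \cite{BLV}. In general it is the rank zero case of the projectivization formula of Jiang and Leung \cite{JL} and Jiang \cite{Jiang}. Because we need it for reducible and non-reduced schemes, we include a proof. It uses the mutation argument of homological projective duality \cite{Kuznetsov-HPD} in the form given in \cite{Thomas, JLX}. Comparison of two blow up decompositions with singular centers has also been used by Pavic and Shinder for nodal del Pezzo threefolds \cite{PS}.

Orlov proved that the singularity category of a complete intersection is equivalent to that of a hypersurface of larger dimension, typically with a larger singular locus \cite[Theorem 2.1]{Orlov-LG}. Our contribution is the choice of matrices for which such an exchange takes place between two schemes of the same dimension with equivalent derived categories, and the consequences for derived invariance. Example \ref{ex:curve} also shows that uniqueness of Fourier--Mukai partners for reduced Gorenstein curves of genus one, the subject of \cite{LM}, can only hold if the partners are required to be reduced.

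\subsection*{Conventions and notation.}
The ground field $k$ is algebraically closed, of any characteristic. We write $\Db(X)$ for the bounded derived category of coherent sheaves and $\Dperf(X)$ for its subcategory of perfect complexes. Functors are derived, and equivalences are exact and $k$-linear. The singular locus $\Sing(X)$ is the set of non-regular points, with its reduced structure. The scheme $X$ satisfies $R_j$ if all its local rings of dimension at most $j$ are regular. The projective bundle $\PP(E)$ parametrizes lines in $E$, and $\cO(-1)$ is its tautological subbundle. We omit pullbacks of vector bundles from the notation.

\section{Determinantal pairs}

\subsection{The construction}\label{sec:construction}
Let $B$ be a smooth connected projective variety of dimension $n+1$, and let $\phi\colon E\to F$ be a morphism of vector bundles of the same rank $r\ge2$ on $B$. Put
\[
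P=\PP(E),\qquad P'=\PP(F^\vee).
\]
Both are smooth of dimension $n+r$. The morphism $\phi$ induces sections of $F\otimes\cO_P(1)$, of $E^\vee\otimes\cO_{P'}(1)$, and of the line bundle $\cO(1,1)$ on $P\times_BP'$. We denote their zero schemes by $X$, $Y$ and $H$. Writing points as $b\in B$, $u\in\PP(E_b)$, $\sigma\in\PP(F_b^\vee)$, we have
\[
X=\{\phi(b)u=0\},\qquad Y=\{\sigma\phi(b)=0\},\qquad H=\{\sigma\phi(b)u=0\}.
\]
They fit into the diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
 & & H \ar[dl]_{\pi}\ar[dr]^{\pi'} & & \\
X \ar@{^{(}->}[r] & P \ar[dr] & & P' \ar[dl] & Y \ar@{_{(}->}[l] \\
 & & B & &
}}
\end{equation}
Every component of $X$ and of $Y$ has dimension at least $n$.

\begin{definition}
We call $(X,Y)$ a \emph{determinantal pair} if $\dim X=\dim Y=n$.
\end{definition}

For a determinantal pair the three sections above are regular, so $X$, $Y$ and $H$ are local complete intersections. Put $L=\omega_B\otimes\det E^\vee\otimes\det F$. By adjunction,
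\begin{equation}\label{eq:omega}
\omega_X\simeq L|_X,\qquad \omega_Y\simeq L|_Y,\qquad \omega_H\simeq L\otimes\cO_H(1-r,1-r).
\end{equation}

Let $D\subset B$ be the zero scheme of $\det\phi$. If $\phi(b)$ has corank $c\ge1$, then the fibers of $X$ and $Y$ over $b$ are both isomorphic to $\PP^{c-1}$. Let $D^\circ\subset D$ be the open subscheme where $c=1$. Near a point of $D^\circ$ one can choose bases in which $\phi=\operatorname{diag}(1,\dots,1,\delta)$, and therefore
\begin{equation}\label{eq:corank-one}
X\to D \text{ and } Y\to D \text{ are isomorphisms over } D^\circ.
\end{equation}
At the points of $D\setminus D^\circ$ the determinant vanishes to order at least two.

We now describe the singularities of $X$ and $Y$. Consider the closed subset
\begin{equation}\label{eq:sigma}
\Sigma=\{(b,u,\sigma)\in P\times_BP' \;:\; \phi(b)u=0,\quad \sigma\phi(b)=0,\quad d_b(\sigma\phi u)=0\}.
\end{equation}
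In the last condition $u$ and $\sigma$ are extended to local sections of $E$ and $F^\vee$, and $d_b$ is the differential at $b$ of the resulting function on $B$. By the first two conditions it does not depend on the extensions.

\begin{lemma}\label{lem:tangent}
Let $x\in X$ be a closed point. The fiber of $\Sigma\to P$ over $x$ is a linear space $\PP^{e-1}$ with $e\ge0$, and $\dim T_xX=n+e$. The same holds for $Y$ and $\Sigma\to P'$. In particular, for a determinantal pair we have
\[
\Sing(X)=\pi(\Sigma),\qquad \Sing(Y)=\pi'(\Sigma).
\]
\end{lemma}

\begin{proof}
Let $x=(b,u)$. The space $T_xX$ is the kernel of the differential $T_xP\to F_b$ of the section defining $X$. Hence it has dimension $n+e$, where $e$ is the dimension of the cokernel. A functional $\sigma\in F_b^\vee$ kills the image of the vertical tangent vectors if and only if $\sigma\phi(b)=0$. It kills the whole image if and only if in addition $d_b(\sigma\phi u)=0$. Thus the fiber of $\Sigma$ over $x$ is the projectivized dual of the cokernel. The statement for $Y$ follows by transposing $\phi$.
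\end{proof}

\subsection{Pairs with different singular loci}\label{sec:matrices}
Fix $m\ge1$ and $n\ge2m-1$, and put $r=m+1$. Let $B=\PP^{n+1}$ with coordinates $z_0,\dots,z_{n+1}$, and let $o=(1:0:\dots:0)$. Fix integers $d\ge\mu\ge2$, and let $f_1,\dots,f_{m+1}$ be forms of degree $d$ vanishing to order at least $\mu$ at $o$. We consider the morphism
\begin{equation}\label{eq:matrix}
\phi=\begin{pmatrix}
z_1&z_2&\cdots&z_{m+1}\\
z_2&z_3&\cdots&z_{m+2}\\
\vdots&\vdots& &\vdots\\
z_m&z_{m+1}&\cdots&z_{2m}\\
f_1&f_2&\cdots&f_{m+1}
\end{pmatrix}\colon\ \cO^{m+1}\longrightarrow\cO(1)^m\oplus\cO(d).
\end{equation}
Note that $\phi(o)=0$. Writing $u=(u_1,\dots,u_{m+1})$ and $\sigma=(s_1,\dots,s_m,t)$ in a local trivialization, we have
\begin{equation}\label{eq:form}
\sigma\phi u=\ell_{s,u}+t\sum_j u_jf_j,\qquad\text{where}\quad \ell_{s,u}=\sum_{i,j}s_iu_j\,z_{i+j-1}.
\end{equation}
The coefficients of the linear form $\ell_{s,u}$ are those of the product of the polynomials $\sum s_iT^{i-1}$ and $\sum u_jT^{j-1}$. Hence
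\begin{equation}\label{eq:nonzero}
\ell_{s,u}\ne0\quad\text{whenever } s\ne0 \text{ and } u\ne0.
\end{equation}
We write $\sigma_0=(0:\dots:0:1)\in\PP(F_o^\vee)$.

\begin{proposition}\label{prop:sigma}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $d>\mu$ and the forms $f_j$ are general;
\item[(b)] $D$ is a hypersurface which is smooth away from $o$.
\end{enumerate}
Then $\Sigma=\{o\}\times\PP^m\times\{\sigma_0\}$.
\end{proposition}

\begin{proof}
Over $o$ the first two conditions in \eqref{eq:sigma} hold automatically. The $f_j$ vanish to order at least two at $o$, so by \eqref{eq:form} the third condition says that $\ell_{s,u}=0$. By \eqref{eq:nonzero} this means $\sigma=\sigma_0$. It remains to show that $\Sigma$ has no points over $B\setminus\{o\}$.

In case (b) we have $D\setminus\{o\}\subset D^\circ$. By \eqref{eq:corank-one} the scheme $X$ is smooth of dimension $n$ over $B\setminus\{o\}$, and we conclude by Lemma \ref{lem:tangent}.

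Consider case (a). There are no points of $\Sigma$ with $t=0$, because a nonzero linear form does not vanish to order two anywhere. Let $W\subset P=B\times\PP^m$ be defined by the first $m$ rows of the equation $\phi(b)u=0$. By \eqref{eq:nonzero}, for each $u$ these are $m$ independent linear equations on $b$. So $W$ is a $\PP^{n+1-m}$-bundle over $\PP^m$, and it is smooth of dimension $n+1$. The points that we have to exclude lie in
\[
U=\{(b,u,\sigma)\;:\;(b,u)\in W,\ b\ne o,\ t\ne0\},
\]
which has dimension $n+m+1$ and does not depend on the $f_j$.

Fix a point of $U$, say with $u_1\ne0$. Choose a linear form $\lambda$ vanishing at $o$ but not at $b$. Since $d>\mu$, the forms of degree $d$ divisible by $\lambda^\mu$ have arbitrary $1$-jets at $b$. If our point lies in $\Sigma$, then the $1$-jet of $\sum u_jf_j$ at $b$ is prescribed by \eqref{eq:form}, and the values $f_2(b),\dots,f_{m+1}(b)$ are prescribed by the equation $\sigma\phi(b)=0$. These are $(n+2)+m$ independent affine linear conditions on $(f_1,\dots,f_{m+1})$. Their number exceeds $\dim U$, so $\Sigma\cap U=\varnothing$ for general $f_j$.
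\end{proof}

\begin{corollary}\label{cor:singularities}
Under the assumptions of Proposition \ref{prop:sigma}, $(X,Y)$ is a determinantal pair with the following properties.
\begin{enumerate}
\item[(i)] $\Sing(X)=\{o\}\times\PP^m$, and $X$ has embedding dimension $n+1$ at each closed point of this locus.
\item[(ii)] $\Sing(Y)=\{(o,\sigma_0)\}$, and $Y$ has embedding dimension $n+m+1$ at this point.
\item[(iii)] $X$ and $Y$ are connected and $Y$ is reduced. If $n\ge2$, then $Y$ is normal, and $X$ is integral and birational to $Y$.
\item[(iv)] If $d=n+2-m$, then $\omega_X$ and $\omega_Y$ are trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tangent}, $X$ is smooth of dimension $n$ outside $\{o\}\times\PP^m$, and $Y$ is smooth of dimension $n$ outside one point. As $m\le n$, both schemes have dimension $n$. Now (i) and (ii) follow from the same lemma, and (iv) follows from \eqref{eq:omega}.

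For (iii), note that $D$ is the image of $X$, so it is a hypersurface in $\PP^{n+1}$ and hence connected. The maps $X\to D$ and $Y\to D$ are proper and surjective with connected fibers. Thus $X$ and $Y$ are connected. Being Cohen--Macaulay with one singular point, $Y$ is reduced, and for $n\ge2$ it is normal, hence integral.

Let $n\ge2$. Then $m<n$, so the Cohen--Macaulay scheme $X$ is generically smooth and therefore reduced. The set $D^\circ$ is nonempty, since otherwise $\dim Y>\dim D=n$. So the preimage of $D\setminus D^\circ$ in $Y$ has dimension less than $n$. The same is true of its preimage in $X$, because $X$ and $Y$ have fibers of the same dimension over every point of $D$. Thus the preimages of $D^\circ$ are dense in both $X$ and $Y$, and they are isomorphic by \eqref{eq:corank-one}.
\end{proof}

\subsection{Curves and surfaces}
In the following two examples $m=1$ and $d=\mu=2$. The variety $W\subset P$, given by $u_1z_1+u_2z_2=0$, is the blow up of $\PP^{n+1}$ along $\{z_1=z_2=0\}$. Setting $w=s_1/t$ identifies $P'$ with the blow up of the space $\PP^{n+2}$, with coordinates $z_0,\dots,z_{n+1},w$, at the point $p=(0:\dots:0:1)$. The complete intersection
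\begin{equation}\label{eq:cone}
wz_1+f_1=wz_2+f_2=0
\end{equation}
is a cone with vertex $(1:0:\dots:0)$. The two quadrics meet transversally at $p$, and so $Y$ is the blow up of this cone at its smooth point $p$.

\begin{example}\label{ex:curve}
Let $n=1$, $f_1=0$ and $f_2=z_2(z_1-z_2)$. The curve $D=\{z_1z_2(z_1-z_2)=0\}$ consists of three lines through $o$, so assumption (b) of Proposition \ref{prop:sigma} holds. We have
\[
Y\simeq\{wz_1=z_2(w+z_1-z_2)=0\}\subset\PP^3.
\]
This is the reduced union of four concurrent lines, no three of them in a plane.

On $W$ we can write $z_1=u_2e$ and $z_2=-u_1e$, where $e$ is the equation of the exceptional curve $\Lambda$. The equation $u_2f_2=0$ of $X$ becomes $e^2u_1u_2(u_1+u_2)=0$. Hence
\[
X=2\Lambda+\Gamma_1+\Gamma_2+\Gamma_3,
\]
where the $\Gamma_i$ are three distinct fibers of the ruling $W\to\PP^1$. The dualizing sheaves of both curves are trivial by Corollary \ref{cor:singularities}(iv).
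\end{example}

\begin{example}\label{ex:surface}
Let $n=2$. Take a smooth plane cubic passing through $(0:0:1)$ and write its equation as $z_1f_2-z_2f_1=0$, where $f_1,f_2$ are quadratic forms in $z_1,z_2,z_3$. Then $D\subset\PP^3$ is the cone over this cubic, and assumption (b) holds again.

The surface \eqref{eq:cone} is the cone over a smooth quartic curve of genus one, and its blow up $Y$ is normal. The surface $X$ is the strict transform of $D$ in $W$, that is, the blow up of $D$ along the ruling $z_1=z_2=0$. On the chart $z_0=u_2=1$ it is the hypersurface
\[
(u_1f_1+f_2)(z_1,-u_1z_1,z_3)=0
\]
in the affine space with coordinates $z_1,z_3,u_1$. It is singular along the line $z_1=z_3=0$, so $X$ is not normal.
\end{example}

\section{Derived categories of determinantal pairs}

\subsection{Semiorthogonal decompositions}
In a semiorthogonal decomposition $\langle\cA_1,\dots,\cA_l\rangle$ we have $\Hom(\cA_j,\cA_i)=0$ for $j>i$. For a triangulated subcategory $\cA$ we write $\cA^\perp$ for the objects $G$ with $\Hom(\cA,G)=0$, and ${}^\perp\cA$ for those with $\Hom(G,\cA)=0$. We use two results of Orlov. In the second one no assumption is made on the singularities of the zero scheme.

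\begin{theorem}[Orlov]\label{thm:orlov}
Let $S$ be a smooth projective variety and $V$ a vector bundle of rank $r\ge2$ on $S$.
\begin{enumerate}
\item[(i)] \cite[Theorem 2.6]{Orlov-bundles} For every $a\in\ZZ$, pullback and twist give a semiorthogonal decomposition
\[
\Db(\PP(V^\vee))=\langle\Db(S)(a),\dots,\Db(S)(a+r-1)\rangle.
\]
\item[(ii)] \cite[Proposition 2.10]{Orlov-LG} Let $Z\subset S$ be the zero scheme of a regular section of $V$, let $H\subset\PP(V^\vee)$ be the corresponding divisor in $|\cO(1)|$, and let $\pi\colon H\to S$ be the projection. Then $\pi^*$ is fully faithful and there is a semiorthogonal decomposition
\[
\Db(H)=\langle\Db(Z),\ \pi^*\Db(S)(1),\dots,\pi^*\Db(S)(r-1)\rangle.
\]
Here $\Db(Z)$ is embedded by pulling back to $\PP(V^\vee|_Z)$ and pushing forward to $H$.
\end{enumerate}
\end{theorem}

For $r=2$, part (ii) is the blow up formula for the center $Z$. We will also use Serre duality on a projective Gorenstein scheme $H$ of pure dimension $N$:
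\begin{equation}\label{eq:serre}
\Hom(Q,G)^\vee\simeq\Hom(G,Q\otimes\omega_H[N]),\qquad Q\in\Dperf(H),\ G\in\Db(H).
\end{equation}

\subsection{Main results}

\begin{theorem}[cf.\ \cite{JL, Jiang}]\label{thm:equivalence}
For every determinantal pair $(X,Y)$ there is an equivalence $\Db(X)\simeq\Db(Y)$.
\end{theorem}

We give the proof in the next subsection, and first derive the results announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
If $n=1$, then $m=1$ and we take the pair of Example \ref{ex:curve}. If $n\ge2$, then $n>m$, so $d=n+2-m$ is at least $3$. We take the matrix \eqref{eq:matrix} with this $d$, with $\mu=2$, and with general $f_j$. In both cases (2) and (3) hold by Corollary \ref{cor:singularities}, and (1) holds by Theorem \ref{thm:equivalence}.

By Corollary \ref{cor:singularities}, $Y$ is reduced, and it is normal for $n\ge2$. For $n=m$ the scheme $X$ is singular along a whole component, so it is not reduced. For $n=m+1$ it is singular in codimension one, so it is not normal.
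\end{proof}

\begin{corollary}\label{cor:main}
Let $n\ge1$ and $j\ge0$. The following conditions are equivalent:
\begin{enumerate}
\item $R_j$ is preserved by derived equivalences between projective schemes of pure dimension $n$;
\item $R_j$ is preserved by derived equivalences between connected projective local complete intersections of dimension $n$ with trivial dualizing sheaf;
\item $j\ge n$.
\end{enumerate}
Moreover, reducedness fails to be a derived invariant in every dimension $n\ge1$, and normality fails to be a derived invariant of integral projective varieties in every dimension $n\ge2$.
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3). Suppose that $j<n$. Let $(X,Y)$ be the pair of dimension $j+1$ with $m=1$ constructed in the proof of Theorem \ref{thm:intro}. Let $A$ be an abelian variety of dimension $n-j-1$. Then $(X\times A,\,Y\times A)$ is the determinantal pair defined by the pullback of $\phi$ to $B\times A$, so these schemes are derived equivalent by Theorem \ref{thm:equivalence}. They are connected and have trivial dualizing sheaves. The singular locus of $Y\times A$ has codimension $j+1$, and that of $X\times A$ has codimension $j$. Thus the first satisfies $R_j$ and the second does not.

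(3) $\Rightarrow$ (1). For $j\ge n$, condition $R_j$ says that $X$ is regular, that is, $\Dperf(X)=\Db(X)$. By \cite[Proposition 1.11]{Orlov-LG}, an object $Q\in\Db(X)$ is perfect if and only if for each $G\in\Db(X)$ the space $\Hom(Q,G[i])$ vanishes for all but finitely many $i$. This property is preserved by equivalences.

Finally, a Cohen--Macaulay scheme is reduced if and only if it satisfies $R_0$, and normal if and only if it satisfies $R_1$. So the last assertion follows from the pairs above with $j=0$ and $j=1$. For $j=1$ both members of the pair are integral.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equivalence}}
We realize $\Db(X)$ and $\Db(Y)$ inside $\Db(H)$ using the two projections in \eqref{eq:diagram}. We then show that a mutation carries one subcategory onto the other.

For $i,j\in\ZZ$ consider the following subcategories of $\Dperf(H)$:
\[
\cR_j=\pi^*\Db(P)\otimes\cO(0,j),\qquad \cC_i=\pi'^*\Db(P')\otimes\cO(i,0).
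\]
Let $\cB(i,j)\subset\cR_j\cap\cC_i$ be the pullback of $\Db(B)$ twisted by $\cO(i,j)$. Put
\[
\cR=\langle\cR_0,\dots,\cR_{r-2}\rangle,\qquad \cC=\langle\cC_0,\dots,\cC_{r-2}\rangle.
\]
We apply Theorem \ref{thm:orlov}(ii) to the bundles $F\otimes\cO_P(1)$ and $E^\vee\otimes\cO_{P'}(1)$. After a twist by $\cO(-1,-1)$ we obtain
\begin{equation}\label{eq:two-sods}
\Db(H)=\langle\cA_X,\cR\rangle=\langle\cA_Y,\cC\rangle,\qquad \cA_X\simeq\Db(X),\quad\cA_Y\simeq\Db(Y).
\end{equation}
Twisting the first decomposition also shows that
\begin{equation}\label{eq:rows}
\Hom(\cR_j,\cR_{j'})=0\quad\text{for } 1\le j-j'\le r-2.
\end{equation}
By \eqref{eq:omega} we have
\[
\cR^-:=\cR\otimes\omega_H=\langle\cR_{1-r},\dots,\cR_{-1}\rangle,\qquad
\cC^-:=\cC\otimes\omega_H=\langle\cC_{1-r},\dots,\cC_{-1}\rangle.
\]
Serre duality \eqref{eq:serre} now gives
\begin{equation}\label{eq:orthogonals}
\cA_X=\cR^\perp={}^\perp(\cR^-),\qquad \cA_Y=\cC^\perp={}^\perp(\cC^-).
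\end{equation}

By the second decomposition in \eqref{eq:two-sods}, each $G\in\Db(H)$ sits in a functorial triangle
\begin{equation}\label{eq:triangle}
c(G)\to G\to\Phi(G),\qquad c(G)\in\cC,\quad\Phi(G)\in\cA_Y.
\end{equation}

\begin{lemma}\label{lem:staircase}
If $G\in\cA_X$, then $c(G)\in\cR^-$.
\end{lemma}

\begin{proof}
We compute $\Phi(G)$ by mutating successively through $\cC_{r-2},\dots,\cC_0$. Put $G_{r-1}=G$. For $i=r-2,\dots,0$ put
\[
M_i=\pi'_*\bigl(G_{i+1}\otimes\cO(-i,0)\bigr),\qquad c_i=\pi'^*M_i\otimes\cO(i,0),
\]
and let $G_i$ be the cone of the adjunction map $c_i\to G_{i+1}$. Then $G_0=\Phi(G)$, and $c(G)$ is an iterated extension of the $c_i$. It therefore suffices to prove that
\begin{equation}\label{eq:staircase}
c_i\in\langle\cB(i,i+1-r),\dots,\cB(i,-1)\rangle,
\end{equation}
since the right hand side is contained in $\cR^-$.

We use descending induction on $i$. Let $0\le j\le i$. The object $G$ lies in $\cR_j^\perp$, because $j\le r-2$. For $l>i$, the object $c_l$ is generated by objects of the categories $\cR_{j'}$ with $l+1-r\le j'\le-1$. For such $j'$ we have
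\[
1\le j-j'\le i-l-1+r\le r-2,
\]
so $c_l\in\cR_j^\perp$ by \eqref{eq:rows}. It follows that $G_{i+1}\in\cR_j^\perp\subset\cB(i,j)^\perp$.

By adjunction, $M_i\in\Db(P')$ is right orthogonal to $\Db(B)(0),\dots,\Db(B)(i)$. Theorem \ref{thm:orlov}(i) with $a=i+1-r$ shows that
\[
M_i\in\langle\Db(B)(i+1-r),\dots,\Db(B)(-1)\rangle.
\]
This proves \eqref{eq:staircase}.
\end{proof}

\begin{lemma}\label{lem:generation}
We have
\begin{enumerate}
\item[(i)] $\cA_Y\cap\cR^-=0$;
\item[(ii)] $\Db(H)=\langle\cR^-,\cA_X\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G\in\cA_X\cap\cC$. Then $G\simeq c(G)$ lies in $\cR^-$ by Lemma \ref{lem:staircase}, so $\Hom(G,G)=0$ by \eqref{eq:orthogonals}. Hence $\cA_X\cap\cC=0$. Applying this to the transpose of $\phi$ we get $\cA_Y\cap\cR=0$. The twist by $\cO(0,1-r)$ preserves $\cC$, and therefore $\cA_Y$, and it takes $\cR$ to $\cR^-$. This gives (i).

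(ii) By \eqref{eq:serre} on $H$ and on $P$, the functor $\pi^*$ has the left adjoint
\[
G\mapsto\pi_*(G\otimes\omega_H)\otimes\omega_P^{-1}[\dim H-\dim P].
\]
So the inclusion of each $\cR_j$ into $\Db(H)$ has a left adjoint. The same is then true for $\cR^-$, which is generated by a semiorthogonal sequence of these subcategories. Thus $\Db(H)=\langle\cR^-,{}^\perp(\cR^-)\rangle$, and we apply \eqref{eq:orthogonals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
By \eqref{eq:two-sods} it is enough to show that $\Phi\colon\cA_X\to\cA_Y$ is an equivalence. For $G,G'\in\cA_X$ the triangles \eqref{eq:triangle} give
\[
\Hom(\Phi(G'),\Phi(G))\simeq\Hom(G',\Phi(G))\simeq\Hom(G',G).
\]
The first isomorphism holds because $\Phi(G)\in\cC^\perp$. The second holds because $c(G)\in\cR^-$ by Lemma \ref{lem:staircase}, while $G'\in{}^\perp(\cR^-)$. Hence $\Phi$ is fully faithful on $\cA_X$.

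Let $K\in\cA_Y$. By Lemma \ref{lem:generation}(ii) there is a morphism $G\to K$ with $G\in\cA_X$ and with cone in $\cR^-$. Since $K\in\cC^\perp$, it factors as $G\to\Phi(G)\to K$. The cone of the first map is $c(G)[1]\in\cR^-$. By the octahedral axiom, the cone of $\Phi(G)\to K$ lies in $\cR^-$ as well. This cone also lies in $\cA_Y$, so it vanishes by Lemma \ref{lem:generation}(i). Thus $K\simeq\Phi(G)$.
\end{proof}

\begin{remark}
By the characterization of perfect complexes used in the proof of Corollary \ref{cor:main}, the equivalence restricts to $\Dperf(X)\simeq\Dperf(Y)$. So our examples apply equally to the categories of perfect complexes.
\end{remark}

\begin{remark}
Corollary \ref{cor:singularities} shows that having only hypersurface singularities is not a derived invariant either. The maximal embedding dimensions of $X$ and $Y$ differ by $m$, which can be arbitrarily large.

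The parameter $\mu$ controls how singular $X$ is. Indeed, $X$ is cut out on the smooth variety $W$ by $\sum u_jf_j$, so it has multiplicity at least $\mu$ along $\{o\}\times\PP^m$. Taking $n=m=1$ and $d>\mu$, we obtain reduced curves which are derived equivalent to curves having a component of arbitrarily large multiplicity.
\end{remark}

\begin{remark}
In our examples of a reduced scheme with a non-reduced partner, both schemes are reducible. We do not know whether a projective scheme that is derived equivalent to an integral one must itself be integral.
\end{remark}

\end{document}
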